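\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathcal W}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cdom}[1]{\overline{\dom #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open problem}
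\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\sffamily Rockafellar's sum theorem for $m$-accretive operators\\
without uniform convexity or uniform smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Outside Hilbert space, the sum problem can be posed for maximally monotone
operators or for $m$-accretive operators. The monotone sum theorem holds in
reflexive spaces and was recently shown to fail in general. The accretive
one has been known under uniform convexity of the space and of its dual.

We remove both uniformity assumptions. If the norms of $X$ and $X^*$ are
Fr\'echet differentiable, and $A,B$ are $m$-accretive with
$\dom A\cap\inte\dom B\neq\varnothing$, then $A+B$ is $m$-accretive.
Moreover, the Lie--Trotter product formula holds. Every reflexive space has
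an equivalent norm of this kind. The sum theorem fails in a smooth plane and
in the space $c$, even when $A$ is a linear relation.
\end{abstract}

\section{Introduction}

In what follows, $X$ is a nonzero real Banach space with closed unit ball
$\BB$, dual $X^*$ and duality pairing $\scal{\cdot}{\cdot}$. For
$C\subseteq X$ we write $\inte C$, $\overline C$ and $d(\cdot,C)$ for the
interior, the closure and the distance function. The domain, range and graph
of a set-valued operator $A$ are $\dom A$, $\ran A$ and $\gra A$. An operator
whose graph is a linear subspace is a \emph{linear relation}.

An operator $A\colon X\To X$ is \emph{accretive} if
\[
\|x-y\|\le\|x-y+\lambda(a-b)\|,\qquad
\forall (x,a),(y,b)\in\gra A,\ \forall\lambda>0.
\]
It is \emph{$m$-accretive} if, in addition, $\ran(I+\lambda A)=X$ for some
(equivalently, every) $\lambda>0$. Its \emph{resolvent} and \emph{Yosida
approximation} are then $J^A_\lambda:=(I+\lambda A)^{-1}$ and
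$A_\lambda:=(I-J^A_\lambda)/\lambda$.

We call $X$ \emph{Fr\'echet smooth} if its norm is Fr\'echet differentiable
at every $x\ne0$. We then denote the derivative by $j(x)$, a unit vector of
$X^*$, and put $j(0):=0$. In such a space $A$ is accretive exactly when
$\scal{a-b}{j(x-y)}\ge0$ for all $(x,a),(y,b)\in\gra A$, so sums of accretive
operators are accretive. We also use the bracket
\[
[x,y]:=\lim_{t\downarrow0}\frac{\|x+ty\|-\|x\|}{t}
=\begin{cases}\scal{y}{j(x)},&\text{if }x\ne0;\\ \|y\|,&\text{if }x=0.\end{cases}
\]

By Minty's theorem, the $m$-accretive operators on a Hilbert space are the
maximally monotone ones. Hence the Hilbert space sum theorem has two
candidate extensions to Banach spaces. The first is due to Rockafellar.

\begin{theorem}[Rockafellar]\label{t:rock}
\emph{(See \cite{Rock70}.)} Let $X$ be reflexive. If $A,B\colon X\To X^*$ are
maximally monotone and
\begin{equation}\label{CQ}
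\dom A\cap\inte\dom B\neq\varnothing,
\end{equation}
then $A+B$ is maximally monotone.
\end{theorem}

Borwein and Yao \cite{BY} showed that reflexivity is not needed when $A$ is a
linear relation. Yang \cite{Yang} has now shown that it cannot be dropped in
general; see also Bo\c t \cite{Bot}.

The second extension is the one required for nonlinear contraction
semigroups, and much less is known about it. Accretivity depends on the norm,
so renorming is not available, and there is no counterpart of the Fitzpatrick
function. The closest result that we know is the following.

\begin{theorem}[Pr\"uss]\label{t:pruss}
\emph{(See \cite{Pruss}.)} Let $X$ and $X^*$ be uniformly convex. If
$A,B\colon X\To X$ are $m$-accretive and satisfy \eqref{CQ}, then $A+B$ is
$m$-accretive.
\end{theorem}

Kato's perturbation theorem \cite{Kato} also assumes that $X^*$ is uniformly
convex, so both results are confined to superreflexive spaces. The results
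known to us in wider classes of spaces restrict the operators instead. For
instance, $B$ is single-valued and continuous in \cite{Webb,Barbu72,Kob}, and
both operators are weakly closed in \cite{Fitzg,YO}.

We prove in Theorem~\ref{t:main} that \emph{$A+B$ is $m$-accretive under
\eqref{CQ} whenever $X$ and $X^*$ are Fr\'echet smooth}, with no further
assumption on the $m$-accretive operators $A$ and $B$. The hypothesis on $X$
says that the duality map is a homeomorphism, and every reflexive space has
an equivalent norm with this property \cite[Chapter~VII]{DGZ}.

The classical proofs solve $y\in x_\lambda+Ax_\lambda+B_\lambda x_\lambda$
and show that $(x_\lambda)$ is Cauchy as $\lambda\downarrow0$. To do so they
replace $j(x_\lambda-x_\mu)$ by $j(J^B_\lambda x_\lambda-J^B_\mu x_\mu)$.
Since the $x_\lambda$ are not known to lie in a compact set, continuity of $j$
is not enough for this step. Our proof instead constructs the action of the
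unknown flow on Lipschitz functions. This action is unique by a comparison
principle, which uses the continuity of $j$ only locally. It is therefore
linear, and by reflexivity it has a barycentre. A further use of the
comparison principle shows that the action is evaluation at the barycentre,
and this produces the flow.

Section~\ref{s:aux} records the standard facts that we use and the
consequences of \eqref{CQ}. Section~\ref{s:main} proves the sum theorem.
Section~\ref{s:more} contains the product formula, two counterexamples and
some open problems.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[\v Smulyan]\label{f:smul}
\emph{(See \cite[Chapters~I and~II]{DGZ}.)}
\begin{enumerate}
\item[\rm(i)] Let $X$ be Fr\'echet smooth and $x\ne0$. If $\|f_n\|\le1$ and
$\scal{x}{f_n}\to\|x\|$, then $\|f_n-j(x)\|\to0$. In particular, $j$ is
norm-to-norm continuous on $X\smallsetminus\{0\}$.
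\item[\rm(ii)] Let $X$ and $X^*$ be Fr\'echet smooth. Then $X$ is reflexive
and strictly convex, and
\[
\limsup\|w_n\|\le\|w\|\le\liminf\scal{w_n}{j(w)}
\quad\Rightarrow\quad\|w_n-w\|\to0.
\]
\end{enumerate}
\end{fact}

\begin{fact}\label{f:res}
\emph{(See \cite[Chapter~3]{Barbu}.)} Let $A$ be $m$-accretive and
$\lambda>0$. Then $J^A_\lambda$ is nonexpansive, $A_\lambda$ is Lipschitz and
accretive, $A_\lambda x\in A(J^A_\lambda x)$, and $\|A_\lambda x\|\le\|a\|$
whenever $a\in Ax$. For $x\in\cdom A$ we have $J^A_\lambda x\to x$ as
$\lambda\downarrow0$. If $G\colon X\to X$ is Lipschitz and accretive, then
$A+G$ is $m$-accretive.
\end{fact}

\begin{fact}[Crandall--Liggett and B\'enilan]\label{f:mild}
\emph{(See \cite{CL} and \cite[Chapter~4]{Barbu}.)} Let $A$ be $m$-accretive,
$z\in\cdom A$ and $g\in L^1(0,\tau;X)$. The problem $u'+Au\ni g$, $u(0)=z$,
has a unique mild solution, which is a continuous function
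$u\colon[0,\tau]\to\cdom A$. If $(p,a)\in\gra A$, then the constant function
$p$ is a mild solution for $g\equiv a$. Mild solutions $u_1,u_2$ for $g_1,g_2$
satisfy
\begin{equation}\label{e:ben}
\|u_1(t)-u_2(t)\|\le\|u_1(s)-u_2(s)\|+\int_s^t[u_1-u_2,g_1-g_2],
\qquad 0\le s\le t\le\tau.
\end{equation}
If $G\colon X\to X$ is Lipschitz and accretive, then $u'+Au\ni-Gu$, $u(0)=z$,
has a unique mild solution on $[0,\infty[$, and these solutions form a
semigroup of nonexpansive maps of $\cdom A$.
\end{fact}

Note that $[x,y-x]=[x,y]-\|x\|$. So if $u_i$ is a mild solution with
right-hand side $g_i-u_i$, then \eqref{e:ben} gives
$\|u_1-u_2\|'+\|u_1-u_2\|\le[u_1-u_2,g_1-g_2]$ in the sense of distributions.
Hence
\begin{equation}\label{e:ben2}
e^t\|u_1(t)-u_2(t)\|\le\|u_1(0)-u_2(0)\|
+\int_0^te^s\,[u_1(s)-u_2(s),g_1(s)-g_2(s)]\,ds .
\end{equation}

The next lemma is well known.

\begin{lemma}\label{l:max}
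Let $X$ be Fr\'echet smooth and let $A$ be $m$-accretive. Then $w\in Ax$ if
and only if $\scal{w-a}{j(x-p)}\ge0$ for all $(p,a)\in\gra A$ with $p\ne x$.
Consequently $Ax$ is closed and convex, and $A$ is \emph{demiclosed}: if
$a_n\in Ax_n$, $x_n\to x$ in norm and $a_n\to w$ weakly, then $w\in Ax$.
\end{lemma}

\begin{proof}
Suppose that the inequalities hold, and choose $(p,a)\in\gra A$ with
$p+a=x+w$. If $p\ne x$, then $\scal{w-a}{j(x-p)}=-\|x-p\|<0$. So $p=x$ and
$a=w$. The converse is accretivity, and demiclosedness follows from the
continuity of $j$.
\end{proof}

The constraint qualification will be used only through the two properties
below. The convexity and local boundedness statements in the proof are
familiar from the uniformly convex setting; compare \cite{FHK,Pruss,Reich}.

\begin{lemma}\label{l:CQ}
Let $X$ and $X^*$ be Fr\'echet smooth, let $A,B$ be $m$-accretive, and let
$x_0\in\dom A\cap\inte\dom B$. Put $D:=\dom A\cap\dom B$. Then the following
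hold.
\begin{enumerate}
\item[\rm(H1)] If $(u_n)$ is a bounded sequence in $\cdom A$ and
$d(u_n,\dom B)\to0$, then $d(u_n,D)\to0$.
\item[\rm(H2)] For every $z\in\overline D$ there are a neighbourhood $V$ of
$z$ and $\alpha,K>0$ such that
\begin{equation}\label{e:H2}
\alpha\|b\|+[u-x_0,-b]\le K,\qquad\forall u,q\in V,\ \forall b\in Bq.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\cdom A$, and likewise $\cdom B$, is convex. Let
$p,p'\in\dom A$, let $m$ be their midpoint, and put $w:=m-p$. The numbers
$\|J^A_\lambda m-p\|$ and $\|p'-J^A_\lambda m\|$ are at most
$\|w\|+O(\lambda)$. Therefore
\[
\scal{J^A_\lambda m-p}{j(w)}=2\|w\|-\scal{p'-J^A_\lambda m}{j(w)}
\ge\|w\|-O(\lambda).
\]
By Fact~\ref{f:smul}(ii), $J^A_\lambda m\to m$. Thus $m\in\cdom A$.

By reflexivity and Lemma~\ref{l:max}, the sets
$F_\mu:=\{x\mid Bx\cap\mu\BB\ne\varnothing\}$ are closed. By Baire's theorem,
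one of them contains a ball.

We claim that if $x_1+\gamma\BB\subseteq F_\mu$ with $\gamma>0$, and
$z\ne x_1$, then there are $\alpha,K>0$ such that
\begin{equation}\label{e:cone}
\scal{b}{j(z-x_1)}\ge2\alpha\|b\|-K\qquad
\text{for all $q$ near $z$ and all $b\in Bq$.}
\end{equation}
Put $w:=z-x_1$. If the claim fails, there are $q_n\to z$ and $b_n\in Bq_n$
with $\scal{b_n}{j(w)}<\|b_n\|/n-n$. Then $\|b_n\|\to\infty$, and
$v_n:=b_n/\|b_n\|$ satisfies $\scal{v_n}{j(w)}<1/n$. Let
$w_n:=q_n-(x_1+\gamma v_n)$. Since $x_1+\gamma v_n\in F_\mu$, accretivity
gives $\scal{b_n}{j(w_n)}\ge-\mu$. Hence
\[
\|w_n\|=\scal{w_n}{j(w_n)}\le\|q_n-x_1\|+\frac{\gamma\mu}{\|b_n\|},
\qquad
\scal{w_n}{j(w)}\ge\scal{q_n-x_1}{j(w)}-\frac\gamma n .
\]
By Fact~\ref{f:smul}(ii), $w_n\to w$. But $\|w_n-w\|\to\gamma$. This proves
\eqref{e:cone}.

Next let $z\in\inte\cdom B$. Choose a ball as in the claim with centre
$x_1\ne z$. The point $z+\sigma(z-x_1)$ lies in $\cdom B$ for small
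$\sigma>0$. Approximating it, we find $(p,c)\in\gra B$ such that
$\|j(q-p)+j(z-x_1)\|\le\alpha$ for all $q$ near $z$. For such $q$ and
$b\in Bq$, \eqref{e:cone} yields
\[
0\le\scal{b-c}{j(q-p)}\le K+\|c\|-\alpha\|b\|.
\]
So $B$ is bounded near $z$, and $z\in\dom B$ because each $F_\mu$ is closed.
Thus $\inte\cdom B=\inte\dom B$.

In particular, $B$ is bounded on some ball $x_0+\gamma\BB\subseteq\dom B$.
This gives (H2) for $z=x_0$. For $z\ne x_0$, use \eqref{e:cone} with
$x_1=x_0$, and take $V$ so small that $x_0\notin V$ and
$\|j(u-x_0)-j(z-x_0)\|\le\alpha$ for $u\in V$.

Finally, let $u\in\cdom A$, $q\in\dom B$ and $s>\|u-q\|$. With
$\theta:=s/(s+\gamma)$, convexity gives
\[
(1-\theta)u+\theta x_0=(1-\theta)q+\theta\big(x_0+\tfrac\gamma s(u-q)\big)
\in\cdom A\cap\inte\dom B\subseteq\overline D .
\]
Hence $d(u,D)\le\gamma^{-1}\|u-x_0\|\,d(u,\dom B)$, which implies (H1).
\end{proof}

\section{Main Result}\label{s:main}

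\begin{theorem}[Accretive sum theorem]\label{t:main}
Let $X$ be Fr\'echet smooth and let $A,B\colon X\To X$ be $m$-accretive.
Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(i)] $X^*$ is Fr\'echet smooth and
$\dom A\cap\inte\dom B\ne\varnothing$.
\item[\rm(ii)] $X$ is reflexive, $\dom A\subseteq\dom B$, and $B$ is bounded
on a neighbourhood of each point of $\cdom A$.
\end{enumerate}
Then $A+B$ is $m$-accretive.
\end{theorem}

In both cases $X$ is reflexive, $D=\dom A\cap\dom B$ is nonempty, and (H1) and
(H2) hold for some $x_0\in\dom A$. This is Lemma~\ref{l:CQ} in case (i), and
it is immediate in case (ii). We shall use nothing else. The theorem will be
deduced from the following local statement.

\begin{proposition}\label{p:local}
Let $X$ be reflexive and Fr\'echet smooth, and let $A,B$ be $m$-accretive
operators satisfying {\rm(H1)}. Suppose that $(r,a_r)\in\gra A$,
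$(r,b_r)\in\gra B$ and $\rho>0$ satisfy
\[
\|r+a_r\|+\|b_r\|\le\rho/2 .
\]
Suppose also that \eqref{e:H2} holds on $V=r+2\rho\BB$ for some
$x_0\in\dom A$ and $\alpha,K>0$. Then $0\in\ran(I+A+B)$.
\end{proposition}

Steps~2 and~3 below adapt Perron's method and the doubling of variables from
the theory of viscosity solutions \cite{Ishii}. The ordering argument in
Step~3 is that of Br\'ezis and Browder \cite{BB}, used with a distance of the
kind introduced by Tataru \cite{Tataru}. Step~5 was suggested by Kalton's use
of weak limits along interlacing sequences \cite{Kalton}.

\begin{proof}
Put $M:=\overline D\cap(r+\rho\BB)$. This set is nonempty, closed and bounded.

\medskip\noindent\emph{Step 1: Approximate paths.}
For $\lambda\in\,]0,1]$, let $S_\lambda$ be the semigroup given by
Fact~\ref{f:mild} for $G=I+B_\lambda$. Let $S_0$ be the one for $G=I$. For
$\delta\in\,]0,1]$ and $t>0$, let $\WW_\delta(t)$ be the set of all finite
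\emph{words}
\[
W=S_{\lambda_m}(t_m)\cdots S_{\lambda_1}(t_1),\qquad
0<\lambda_i\le\delta,\quad t_i>0,\quad\textstyle\sum_it_i=t .
\]
Each word acts as a nonexpansive map of $\cdom A$. Running its factors in turn
from $z\in M$ gives a continuous \emph{path} $u$ on $[0,t]$ from $z$ to $Wz$.
If $\lambda(s)$ is the parameter in use at time $s$, we put
\[
q(s):=J^B_{\lambda(s)}u(s),\qquad b(s):=B_{\lambda(s)}u(s)\in Bq(s),\qquad
E(W,z):=\int_0^t\|b(s)\|\,ds .
\]
On each piece, $u$ is a mild solution of $u'+Au\ni-u-b$. Hence \eqref{e:ben}
and \eqref{e:ben2} apply to paths, piece by piece.

Let $p\in D$, $a\in Ap$ and $c\in Bp$. Since $B_\lambda$ is accretive and
$\|B_\lambda p\|\le\|c\|$, we have $[u-p,-b]\le\|c\|$. So \eqref{e:ben2} gives
\begin{equation}\label{e:ball}
\|u(s)-p\|\le e^{-s}\|z-p\|+(1-e^{-s})\big(\|p+a\|+\|c\|\big).
\end{equation}
Taking $p=r$, we see that $u(s)\in r+\rho\BB$. Also $q(s)\in r+2\rho\BB$,
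because $r=J^B_\lambda(r+\lambda b_r)$.

Let $\omega_z(\sigma)$ be the supremum of $\|u(s)-z\|$ over all paths from $z$
and all $s\le\sigma$. Put $\ell:=\alpha^{-1}\|\cdot-x_0\|$. We need four
properties.
\begin{enumerate}
\item[(P1)] For $z\in M$, $\omega_z(\sigma)\to0$ as $\sigma\downarrow0$.
Moreover, $u$ and $q$ tend to $z$ as $\delta\downarrow0$, uniformly over all
words in $\WW_\delta(t)$ with $t\le\delta$.
\item[(P2)] There is $\kappa>0$ such that, for all $z\in M$ and
$W\in\WW_1(t)$,
\[
\|Wz-S_0(t)z\|\le E(W,z)\le\ell(z)-\ell(Wz)+\kappa t .
\]
\item[(P3)] $\inf\{\|y-Wz\|\mid y\in M,\ W\in\WW_\delta(t)\}=0$ for all
$z\in M$, $\delta\in\,]0,1]$ and $t>0$.
\item[(P4)] For distinct $z,z'\in M$ and $\eps>0$, there is
$\delta\in\,]0,1]$ such that, for $t\le\delta$ and $W,W'\in\WW_\delta(t)$,
\[
e^t\|Wz-W'z'\|\le\|z-z'\|+\eps\big(E(W,z)+E(W',z')\big).
\]
\end{enumerate}

Property (P1) follows from \eqref{e:ball} with $p$ close to $z$, together with
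the inequality $\|J^B_\lambda u-z\|\le\|u-z\|+\|J^B_\lambda z-z\|$.

The first inequality of (P2) follows from \eqref{e:ben2}. For the second, fix
$a_0\in Ax_0$. By \eqref{e:ben} and \eqref{e:H2},
\[
\|Wz-x_0\|-\|z-x_0\|\le\int_0^t[u-x_0,-u-b-a_0]
\le\big(K+\|r\|+\rho+\|a_0\|\big)t-\alpha E(W,z).
\]

For (P3), take $W=S_\lambda(t)$ and $0<\sigma\le t$. If $t-\sigma\le s\le t$,
then $\|u(t)-u(s)\|\le\|u(t-s)-z\|\le\omega_z(\sigma)$ and
$\|u(s)-q(s)\|=\lambda\|b(s)\|$. Averaging over these $s$ and using (P2), we
get
\[
d\big(S_\lambda(t)z,\dom B\big)\le\omega_z(\sigma)
+\frac\lambda\sigma\big(\ell(z)+\kappa t\big).
\]
So the left side tends to $0$ as $\lambda\downarrow0$. By (H1),
$d(S_\lambda(t)z,D)\to0$. By \eqref{e:ball},
$\|S_\lambda(t)z-r\|\le(1+e^{-t})\rho/2<\rho$. Thus $d(S_\lambda(t)z,M)\to0$.

For (P4), let $(u,q,b)$ and $(\tilde u,\tilde q,\tilde b)$ belong to the two
paths. By (P1) and the continuity of $j$ at the single point $z-z'$, for small
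$\delta$ we have $u\ne\tilde u$ and
$\|j(u-\tilde u)-j(q-\tilde q)\|\le\eps/e$ on $[0,t]$. Since $B$ is accretive,
\[
[u-\tilde u,\tilde b-b]\le\scal{\tilde b-b}{j(u-\tilde u)-j(q-\tilde q)}
\le\frac\eps e\big(\|b\|+\|\tilde b\|\big).
\]
Now (P4) follows from \eqref{e:ben2}.

\medskip\noindent\emph{Step 2: Existence of solutions.}
For a bounded function $\phi\colon M\to\RR$ and $z\in M$, define
\[
Q^\delta_t\phi(z):=\sup\big\{\phi(y)-4\|y-Wz\|\ \big|\ y\in M,\
W\in\WW_\delta(t)\big\},\qquad R^\delta_t\phi:=-Q^\delta_t(-\phi).
\]
Both operators preserve order. The functions $Q^\delta_t\phi$ and
$R^\delta_t\phi$ are $4$-Lipschitz, and by (P3) they lie between $\inf\phi$
and $\sup\phi$. Moreover, for all $\delta,\delta'\in\,]0,1]$ and $s,t>0$,
\begin{equation}\label{e:QR}
R^\delta_t\le Q^{\delta'}_t,\qquad
Q^\delta_sQ^\delta_t\le Q^\delta_{s+t},\qquad
R^\delta_{s+t}\le R^\delta_sR^\delta_t .
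\end{equation}
The first inequality follows from (P3) applied with $\min\{\delta,\delta'\}$.
The other two follow by concatenating words, since
$\|y'-W'Wz\|\le\|y'-W'y\|+\|y-Wz\|$.

Let $U\colon[0,\infty[\,\times M\to\RR$ be bounded, and write
$U_t:=U(t,\cdot)$. We call $U$ a \emph{subsolution} if each $U_t$ is
$4$-Lipschitz and
\begin{equation}\label{e:sub}
U_{t+s}\le Q^\delta_sU_t,\qquad
\forall t\ge0,\ \forall s>0,\ \forall\delta\in\,]0,1].
\end{equation}
We call $U$ a \emph{solution} if $U$ and $-U$ are subsolutions. A bounded
pointwise supremum of subsolutions is a subsolution. By \eqref{e:sub} and the
Lipschitz property, every subsolution satisfies
\begin{equation}\label{e:usc}
U(t+s,z)\le U(t,z)+4\omega_z(s).
\end{equation}

We claim that every $1$-Lipschitz $\phi\colon M\to\RR$ is the initial value of
a solution.

Suppose that $U$ has the properties of a subsolution on a time interval
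$[0,\tau]$, where $\tau\ge0$. Fix $\delta$, and define $\widetilde U_t:=U_t$
for $t\le\tau$ and $\widetilde U_t:=R^\delta_{t-\tau}U_\tau$ for $t>\tau$.
Then $\widetilde U$ is a subsolution. Indeed, for $t\ge\tau$, \eqref{e:QR}
gives
$\widetilde U_{t+s}\le R^\delta_s\widetilde U_t\le Q^{\delta'}_s\widetilde U_t$.
For $t<\tau<t+s$, it gives
\[
\widetilde U_{t+s}\le Q^{\delta'}_{t+s-\tau}U_\tau
\le Q^{\delta'}_{t+s-\tau}Q^{\delta'}_{\tau-t}U_t\le Q^{\delta'}_sU_t .
\]
The case $\tau=0$ shows that there are subsolutions with initial value $\phi$.
All of them are at most $\sup\phi$, so their supremum $U$ is one of them.
Applying the construction to this $U$, we get $\widetilde U\le U$. That is,
$R^\delta_sU_\tau\le U_{\tau+s}$ for all $\tau,s,\delta$. Hence $U$ is a
solution.

\medskip\noindent\emph{Step 3: Comparison.}
Let $k\in\{2,3\}$. Let $\Psi(t_1,z_1;\dots;t_k,z_k)$ be a bounded function
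that is a subsolution in each pair $(t_i,z_i)$ when the other pairs are fixed.
For $\bz=(z_1,\dots,z_k)\in M^k$, write
$\Psi(t,\bz):=\Psi(t,z_1;\dots;t,z_k)$. We claim that if the inequality
\begin{equation}\label{e:comp}
\Psi(t,\bz)\le e^{-t}\sum_{i=2}^k\|z_i-z_1\|,\qquad\forall\bz\in M^k,
\end{equation}
holds for $t=0$, then it holds for all $t\ge0$.

Fix $0<\eps\le\alpha/3$, and set
\begin{align*}
\Delta(t,\bz)&:=\sum_{i=2}^k\max\big\{e^{-t}\|z_i-z_1\|,\eps\big\},\\
\Phi(t,\bz)&:=\Psi(t,\bz)-\Delta(t,\bz)
-3\eps\sum_{i=1}^k\big(\ell(z_i)+\kappa t\big)-\eps t .
\end{align*}
Then $\Phi$ is bounded above and $\Phi(0,\cdot)\le0$. Call $(s,\by)$ a
\emph{successor} of $(t,\bz)$ if $0\le s\le t$ and
\begin{equation}\label{e:succ}
\eps\sum_{i=1}^k\|y_i-S_0(t-s)z_i\|\le\Phi(s,\by)-\Phi(t,\bz).
\end{equation}
This relation is reflexive. It is transitive because $S_0$ is a semigroup of
nonexpansive maps.

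We first show that if $t>0$, then $(t,\bz)$ has a successor with smaller time.
Choose $0<h\le\min\{t,1\}$ so small that $2\omega_{z_1}(h)\le\eps$, and that
(P4) holds with $\delta=h$ for each pair $z_1,z_i$ with $z_i\ne z_1$. Apply
\eqref{e:sub} with $s=\delta=h$ to the $k$ pairs of variables, one after
another. We obtain $y_i\in M$ and $W_i\in\WW_h(h)$ such that, with
$\eta_i:=\|y_i-W_iz_i\|$,
\begin{equation}\label{e:c1}
\Psi(t-h,\by)\ge\Psi(t,\bz)+4\sum_i\eta_i-\eps h .
\end{equation}
Put $E_i:=E(W_i,z_i)$. If $z_i=z_1$, then $\|W_iz_i-W_1z_1\|\le\eps$.
Otherwise (P4) applies. In both cases, on passing from $(t,\bz)$ to
$(t-h,\by)$, the $i$th term of $\Delta$ increases by at most
$\eps(E_i+E_1)+\eta_i+\eta_1$. As $k\le3$,
\begin{equation}\label{e:c2}
\Delta(t-h,\by)\le\Delta(t,\bz)+2\eps\sum_iE_i+2\sum_i\eta_i .
\end{equation}
By (P2),
\begin{equation}\label{e:c3}
\ell(y_i)+\kappa(t-h)\le\ell(z_i)+\kappa t-E_i+\eta_i/\alpha .
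\end{equation}
We may assume $\eps\le1$. Combining \eqref{e:c1}--\eqref{e:c3} and using (P2)
once more, we get
\[
\Phi(t-h,\by)-\Phi(t,\bz)\ge\sum_i(\eta_i+\eps E_i)
\ge\eps\sum_i\|y_i-S_0(h)z_i\|.
\]
So $(t-h,\by)$ is a successor of $(t,\bz)$.

Now start from any $(t_1,\bz^1)$. Inductively, choose a successor
$(t_{n+1},\bz^{n+1})$ of $(t_n,\bz^n)$ whose time is within $1/n$ of the
infimum of the times of all successors of $(t_n,\bz^n)$. Then
$t_n\downarrow t_\infty$, and $\Phi_n:=\Phi(t_n,\bz^n)$ increases to a finite
limit $\Phi_\infty$. For $m\ge n$,
\begin{equation}\label{e:c4}
\eps\sum_i\|z_i^m-S_0(t_n-t_m)z_i^n\|\le\Phi_\infty-\Phi_n .
\end{equation}
For fixed $n$, $S_0(t_n-t_m)z_i^n$ converges as $m\to\infty$. Hence
\eqref{e:c4} shows that $(\bz^m)$ is Cauchy. Let $\bz^\infty\in M^k$ be its
limit. By \eqref{e:usc},
\[
\Psi(t_m,\bz^m)\le\Psi(t_\infty,\bz^\infty)
+4\sum_i\Big(\|z_i^m-z_i^\infty\|+\omega_{z_i^\infty}(t_m-t_\infty)\Big).
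\]
So $\Phi_\infty\le\Phi(t_\infty,\bz^\infty)$. Letting $m\to\infty$ in
\eqref{e:c4}, we see that $(t_\infty,\bz^\infty)$ is a successor of every
$(t_n,\bz^n)$.

If $t_\infty>0$, then $(t_\infty,\bz^\infty)$ has a successor with time
$s<t_\infty$. The choice of $t_{n+1}$ then forces $t_\infty\le s+1/n$ for all
$n$, which is absurd. Thus $t_\infty=0$, and
$\Phi(t_1,\bz^1)\le\Phi(0,\bz^\infty)\le0$. Letting $\eps\downarrow0$ proves
\eqref{e:comp}.

\medskip\noindent\emph{Step 4: Linearity.}
Let $U,U'$ be solutions with the same $1$-Lipschitz initial value $\phi$.
Step~3, applied to $U(t_1,z_1)-U'(t_2,z_2)$, gives
\begin{equation}\label{e:lip}
U(t,z)-U'(t,z')\le e^{-t}\|z-z'\| .
\end{equation}
So the solution is unique. We denote it by $P_t\phi(z)$. By \eqref{e:lip},
$P_t\phi$ is $e^{-t}$-Lipschitz. By uniqueness, $P_t$ fixes constants,
$P_t(-\phi)=-P_t\phi$, and $P_{t+s}\phi=P_tP_s\phi$.

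Let $\phi_1,\phi_2,\phi_3$ be $1$-Lipschitz with $\phi_1+\phi_2+\phi_3\le0$.
Step~3, applied to $\sum_iP_{t_i}\phi_i(z_i)$, gives $\sum_iP_t\phi_i\le0$.
Hence $P_t$ preserves order, and $P_t(\phi_1+\phi_2)=P_t\phi_1+P_t\phi_2$
whenever $\phi_1$, $\phi_2$ and $\phi_1+\phi_2$ are $1$-Lipschitz.

For an arbitrary Lipschitz function $\phi$ on $M$, put
$P_t\phi:=nP_t(\phi/n)$ with $n\in\NN$ large. By additivity, this does not
depend on $n$. The extended map is additive, preserves order and fixes
constants. It is therefore continuous for the supremum norm, and hence linear.

\medskip\noindent\emph{Step 5: Concentration.}
The map $f\mapsto P_t(f|_M)(z)$ is a bounded linear functional on $X^*$. Since
$X$ is reflexive, there is $T(t)z\in X$ such that
\[
\scal{T(t)z}{f}=P_t(f|_M)(z),\qquad\forall f\in X^*.
\]
We have $T(0)z=z$ and $\|T(t)z\|\le\|r\|+\rho$. By \eqref{e:lip}, $T(t)$ is
$e^{-t}$-Lipschitz. For $w\in X$ put
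$\Gamma(t,z,w):=P_t(\|\cdot-w\|)(z)\ge0$, and consider the bounded function
\[
\Psi(t_1,z_1;t_2,z_2):=\Gamma\big(t_1,z_1,T(t_2)z_2\big).
\]
For fixed $(t_2,z_2)$, it is a solution in $(t_1,z_1)$.

Now fix $(t_1,z_1)$. By Step~4, $\Gamma(t_1,z_1,\cdot)$ is convex and
$1$-Lipschitz on $X$. So it is the supremum of a family of affine functions
$f+c$ with $\|f\|\le1$. Consequently $\Psi(t_1,z_1;\cdot,\cdot)$ is the
supremum of the solutions $P_{t_2}(f|_M+c)(z_2)$. Thus $\Psi$ is a subsolution
in $(t_2,z_2)$ as well.

Since $\Psi(0,z_1;0,z_2)=\|z_1-z_2\|$, Step~3 applies and gives
\begin{equation}\label{e:conc}
P_t\big(\|\cdot-T(t)z\|\big)(z)=0,\qquad\forall t\ge0,\ \forall z\in M.
\end{equation}
On $M$ we have $\|\cdot-T(t)z\|\ge d(T(t)z,M)$, so \eqref{e:conc} shows that
$T(t)z\in M$. If $\phi$ is $1$-Lipschitz on $M$, then
$|\phi-\phi(T(t)z)|\le\|\cdot-T(t)z\|$, so \eqref{e:conc} also shows that
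\[
P_t\phi(z)=\phi\big(T(t)z\big).
\]
Hence $T(t+s)=T(s)T(t)$. The strict contraction $T(1)$ has a unique fixed
point $x\in M$. Since $T(t)$ commutes with $T(1)$, we have $T(t)x=x$ for all
$t\ge0$.

\medskip\noindent\emph{Step 6: The fixed point solves the inclusion.}
Let $\phi:=\|\cdot-x\|$. For all $t>0$ and $\delta\in\,]0,1]$,
\[
0=P_t\phi(x)\ge R^\delta_t\phi(x)\ge\inf_{W\in\WW_\delta(t)}\|Wx-x\| .
\]
So there are $W_n\in\WW_{1/n}(1/n)$ with $\|W_nx-x\|\le n^{-2}$. Let
$(u_n,q_n,b_n)$ belong to the corresponding paths from $x$. By (P1), $u_n$ and
$q_n$ tend to $x$ uniformly. By (P2),
\begin{equation}\label{e:avg}
n\int_0^{1/n}\|b_n\|\le\kappa+\frac1{\alpha n}.
\end{equation}
After passing to a subsequence, $n\int_0^{1/n}b_n$ converges weakly to some
$\beta\in X$.

Let $(p,c)\in\gra B$ with $p\ne x$. Then $\scal{b_n(s)-c}{j(q_n(s)-p)}\ge0$,
and $j(q_n(s)-p)\to j(x-p)$ in norm, uniformly in $s$. Averaging over $s$ and
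using \eqref{e:avg}, we get $\scal{\beta-c}{j(x-p)}\ge0$. By
Lemma~\ref{l:max}, $\beta\in Bx$.

Let $(p,a)\in\gra A$ with $p\ne x$. For large $n$, \eqref{e:ben} gives
\[
-\frac1n\le n\big(\|W_nx-p\|-\|x-p\|\big)
\le n\int_0^{1/n}\scal{-u_n-b_n-a}{j(u_n-p)} .
\]
Passing to the limit in the same way, we get
$\scal{-x-\beta-a}{j(x-p)}\ge0$. By Lemma~\ref{l:max}, $-x-\beta\in Ax$.
Therefore $0\in x+Ax+Bx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The operator $A+B$ is accretive, and $Y:=\ran(I+A+B)$ is nonempty. It suffices
to show that $Y$ is closed and open.

Let $y_n=x_n+a_n+b_n\to y$, where $a_n\in Ax_n$ and $b_n\in Bx_n$. By
accretivity, $(x_n)$ converges to some $x\in\overline D$. Fix $a_0\in Ax_0$,
and apply (H2) at $x$. For large $n$,
\[
\alpha\|b_n\|\le K+\scal{b_n}{j(x_n-x_0)}
\le K+\scal{y_n-x_n-a_0}{j(x_n-x_0)} .
\]
So $(b_n)$ is bounded, and a subsequence converges weakly to some $b$. By
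demiclosedness, $b\in Bx$ and $y-x-b\in Ax$. Thus $Y$ is closed.

Now let $y_0=r+a+b$, where $a\in Ar$ and $b\in Br$. Choose $\rho>0$ such that
\eqref{e:H2} holds on $r+2\rho\BB$. Then choose $h\in\,]0,1[$ with
$h\|b\|\le\rho/8$, and put
\[
w_0:=r+h(a+b)=hy_0+(1-h)r,\qquad \Omega:=w_0+\tfrac\rho4\BB .
\]
For $w\in\Omega$ we have $\|r+ha-w\|+\|hb\|\le\rho/2$. So
Proposition~\ref{p:local} applies to $hA-w$ and $hB$, with $hK$ in place of
$K$. Hence the nonexpansive map $J:=(I+h(A+B))^{-1}$ is defined on all of
$\Omega$, and $Jw_0=r$.

If $\|y-y_0\|\le\rho/4$, then $w\mapsto hy+(1-h)Jw$ is a strict contraction of
$\Omega$ into itself. Let $w$ be its fixed point and $x:=Jw$. Then
$y-x=(w-x)/h\in(A+B)x$. Thus $Y$ is open.
\end{proof}

\begin{remark}
Theorem~\ref{t:main}(i) contains Theorem~\ref{t:pruss}, and hence the Hilbert
space case of Theorem~\ref{t:rock}. It also applies to spaces with no
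equivalent uniformly convex or uniformly smooth norm, such as the
$\ell^2$-sum of the spaces $(\RR^n,\|\cdot\|_{1+1/n})$, $n\in\NN$.
\end{remark}

\begin{corollary}\label{c:cauchy}
Let $X$ and $X^*$ be Fr\'echet smooth, and let $A,B_1,\dots,B_m$ be
$m$-accretive with $\dom A\cap\bigcap_i\inte\dom B_i\ne\varnothing$. Then
$S:=A+B_1+\dots+B_m$ is $m$-accretive. For $z\in\dom S$ and
$g\in W^{1,1}(0,\tau;X)$, there is a unique Lipschitz function $u$ with
$u(0)=z$ and $u'(t)+Su(t)\ni g(t)$ for almost every $t$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{t:main} by induction. The second
holds for every $m$-accretive operator on a reflexive space
\cite[Chapter~4]{Barbu}.
\end{proof}

\section{Further Consequences}\label{s:more}

Although our proof does not pass to the limit in the Yosida approximation, its
convergence can now be deduced. We need two more facts.

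\begin{fact}[Kohlberg and Neyman]\label{f:KN}
\emph{(See \cite{KN}.)} Let $X^*$ be Fr\'echet smooth and let $N\colon X\to X$
be nonexpansive. Then $N^n0/n$ converges in norm to a vector $v$ with
$\|v\|=\inf_{w\in X}\|w-Nw\|$.
\end{fact}

\begin{fact}[Br\'ezis and Pazy]\label{f:BP}
\emph{(See \cite{BP}.)} Let $S$ be $m$-accretive and let
$F_\lambda\colon X\to X$, $\lambda>0$, be nonexpansive. Suppose that
$\big(I+\frac\mu\lambda(I-F_\lambda)\big)^{-1}y\to J^S_\mu y$ as
$\lambda\downarrow0$, for all $y\in X$ and $\mu>0$. Then, for $z\in\cdom S$,
$F_{t/n}^nz$ converges to the mild solution of $u'+Su\ni0$, $u(0)=z$,
uniformly for $t$ in bounded sets.
\end{fact}

For product formulas under uniform smoothness assumptions, see \cite{Reich}.
For a counterexample in a general Banach space, see \cite{KP}.

\begin{theorem}[Product formula]\label{t:prod}
Let $X$ and $X^*$ be Fr\'echet smooth, and let $A,B$ be $m$-accretive. Suppose
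that $A+B$ is $m$-accretive, as is the case under \eqref{CQ}. Then the
following hold.
\begin{enumerate}
\item[\rm(i)] $J_\mu^{A+B_\lambda}y\to J_\mu^{A+B}y$ in norm as
$\lambda\downarrow0$, for all $y\in X$ and $\mu>0$.
\item[\rm(ii)] For $z\in\cdom{(A+B)}$, $(J^B_{t/n}J^A_{t/n})^nz$ converges to
the mild solution of $u'+(A+B)u\ni0$, $u(0)=z$, uniformly for $t$ in bounded
sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in Ax$, $b\in Bx$ and $\eps>0$. We claim that there are
$(p_\lambda,a_\lambda)\in\gra A$ such that, as $\lambda\downarrow0$,
\begin{equation}\label{e:cons}
p_\lambda\to x,\qquad\lambda a_\lambda\to0,\qquad
\limsup\|a_\lambda+B_\lambda p_\lambda-a-b\|\le\eps .
\end{equation}
After a translation, and after adding a constant to $A$, we may assume that
$x=0$ and $b=-a$.

The map $N_{A,\lambda}w:=\lambda^{-1}J^A_\lambda(\lambda w)
=w-A_\lambda(\lambda w)$ is nonexpansive and vanishes on $A0$. Hence
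$\|N_{A,\lambda}w\|\le d(w,A0)$. By demiclosedness, the weak sequential
cluster points of $A_\lambda(\lambda w)$ lie in $A0$. So they all equal the
nearest point $\Pi_Aw$ to $w$ in $A0$. By Fact~\ref{f:smul}(ii),
$N_{A,\lambda}w\to N_Aw:=w-\Pi_Aw$ in norm. In particular, $N_A$ is
nonexpansive. The same holds for $B$.

With $p_\lambda:=\lambda N_{A,\lambda}w$ and
$a_\lambda:=A_\lambda(\lambda w)$, we have
\[
a_\lambda+B_\lambda p_\lambda=w-N_{B,\lambda}N_{A,\lambda}w
\ \longrightarrow\ w-N_BN_Aw .
\]
Put $w_n:=(N_BN_A)^n0$ and $v:=\lim w_n/n$. By Fact~\ref{f:KN}, the claim
follows once we show that $v=0$.

Suppose that $v\ne0$, and put $w_n':=N_Aw_n$. Since $a\in A0$ and $-a\in B0$,
\begin{equation}\label{e:fejer}
\|w_n'\|\le\|w_n-a\|,\qquad\|w_{n+1}\|\le\|w_n'+a\| .
\end{equation}
Hence $\|w_n'\|/n\to\|v\|$. The nearest point satisfies
$\scal{\Pi_Aw_n-a}{j(w_n')}\ge0$, so $\scal{w_n}{j(w_n')}\ge\|w_n'\|-\|a\|$.
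Thus $\scal{v}{j(w_n')}\to\|v\|$. Fact~\ref{f:smul}(i) gives
$j(w_n')\to j(v)$, and then Fact~\ref{f:smul}(ii) gives $w_n'/n\to v$. By
\eqref{e:fejer} and the convexity of the norm,
\begin{align*}
\|w_{n+1}\|-\|w_n\|
&\le\big(\|w_n'+a\|-\|w_n'\|\big)+\big(\|w_n-a\|-\|w_n\|\big)\\
&\le\scal{a}{j(w_n'+a)-j(w_n-a)}\longrightarrow0 .
\end{align*}
So $\|w_n\|/n\to0$, a contradiction. This proves \eqref{e:cons}.

Now write $y=x+\mu(a+b)$ with $a\in Ax$ and $b\in Bx$. By \eqref{e:cons} and
the accretivity of $A+B_\lambda$,
$\limsup\|J_\mu^{A+B_\lambda}y-x\|\le\mu\eps$. This proves (i).

For (ii), put $F_\lambda:=J^B_\lambda J^A_\lambda$ and
$z_\lambda:=p_\lambda+\lambda a_\lambda$. Then $z_\lambda\to x$ and
$(z_\lambda-F_\lambda z_\lambda)/\lambda=a_\lambda+B_\lambda p_\lambda$. The
same argument, applied to the accretive operator $(I-F_\lambda)/\lambda$,
verifies the hypothesis of Fact~\ref{f:BP}.
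\end{proof}

The theorem of Borwein and Yao \cite{BY} holds in every Banach space. The next
two examples show that its accretive analogue does not. The first also shows
that the hypothesis on $X^*$ in Theorem~\ref{t:main}(i) cannot be replaced by
reflexivity.

\begin{example}
Give $X=\RR^2$ the norm whose unit ball is the sum of the Euclidean unit disc
and the segment $\{0\}\times[-1,1]$. This norm is Fr\'echet smooth, it is
nondecreasing in $|x_1|$ and in $|x_2|$, and $\|(s,s)\|=|s|\le\|(s,t)\|$.

Let $A$ be the linear relation with graph $\{((s,s),(0,t))\mid s,t\in\RR\}$.
Let $B$ be the Euclidean normal cone operator of the half-plane $\{x_2\le0\}$.
For every $\lambda>0$, the resolvents
\[
J^A_\lambda x=(x_1,x_1),\qquad J^B_\lambda x=(x_1,\min\{x_2,0\})
\]
are nonexpansive. So $A$ and $B$ are $m$-accretive, and
$(-1,-1)\in\dom A\cap\inte\dom B$. However, $\ran(I+A+B)=\{x_1\le0\}$.
\end{example}

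\begin{example}
Let $X=c$ be the space of convergent sequences with the supremum norm. Write
$x_\infty:=\lim x_n$ and $\mathbf 1:=(1,1,\dots)$. Define
\[
\gra A:=\RR\mathbf 1\times c_0,\qquad
(Bx)_n:=\frac{x_n}{\|x\|+1/n}\quad(n\in\NN).
\]
The linear relation $A$ has the nonexpansive resolvent
$x\mapsto x_\infty\mathbf 1$, so it is $m$-accretive. The map $B$ is
single-valued, everywhere defined and bounded by $1$.

To see that $B$ is accretive, let $x\ne y$. After interchanging $x$ and $y$ if
necessary, there is $n\in\NN\cup\{\infty\}$ with $x_n-y_n=\|x-y\|$. With
$1/\infty:=0$,
\[
x_n\big(\|y\|+\tfrac1n\big)-y_n\big(\|x\|+\tfrac1n\big)
=\|x-y\|\big(\|y\|+\tfrac1n\big)-y_n\big(\|x\|-\|y\|\big)\ge0 .
\]
So $(Bx)_n\ge(By)_n$; when $x=0$ or $y=0$, this is clear directly. Hence $B$
is accretive.

For $z\ne0$, the function $s\mapsto\sup_n|z_n|\frac{s+1/n}{s+1/n+1}$ is
continuous and bounded on $[0,\infty[$, and positive at $0$. So it has a fixed
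point $s>0$. Then $x_n:=z_n\frac{s+1/n}{s+1/n+1}$ defines a solution of
$x+Bx=z$. Since also $B0=0$, $B$ is $m$-accretive.

Every element of $(A+B)(t\mathbf 1)$ has limit $\sgn t$, where $\sgn0=0$.
Hence $A+B$ is accretive, but $\ran(I+A+B)$ contains no $z$ with
$0<|z_\infty|\le1$. So not even the closure of $A+B$ is $m$-accretive.
\end{example}

Our method does not settle the following questions. In the first, the bound on
$E(W,z)$ in (P2) is missing. In the second, (P4) is missing. In the third, the
barycentre in Step~5 is only known to lie in $X^{**}$.

\begin{problem}
Let $X$ be reflexive and Fr\'echet smooth, and let $A,B$ be $m$-accretive with
$\dom A\subseteq\dom B$. Suppose that $d(0,Bx)\le L\,d(0,Ax)+K$ on $\dom A$,
with $L<1$. Must $A+B$ be $m$-accretive?
\end{problem}

\begin{problem}
Does Theorem~\ref{t:main}(i) remain true when the norm of $X$ is only
G\^ateaux differentiable?
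\end{problem}

\begin{problem}
Can reflexivity be omitted from Theorem~\ref{t:main}(ii)?
\end{problem}

\end{document}
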